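# The Galloway–Woolgar singularity and splitting theorems by a volume count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galloway and Woolgar proved singularity theorems for Bakry–Émery spacetimes with a compact Cauchy surface, and showed that the future splits in the borderline case. We give a short proof of these results. To obtain the splitting, we slide a region forward along geodesics aimed at a distant point, and then back along the normal geodesics of the Cauchy surface. The region lands inside itself with almost no loss of volume, and this forces the normal geodesics to maximize forever. The proof uses no PDE theory, maximum principle, deformation of hypersurfaces or Busemann function.

## 1. The theorem

Let $(M,g)$ be a smooth connected spacetime of dimension $m+1\ge2$. Let $f$ be a smooth function on $M$, and put $\mathrm{Ric}_f=\mathrm{Ric}+\mathrm{Hess}f$. Let $S$ be a smooth compact spacelike Cauchy surface, with induced metric $h$, future unit normal $\nu$, and $f$-mean curvature $H_f=\operatorname{div}_S\nu-\nu f$. Write
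$$\Phi(t,p)=\gamma_p(t)=\exp(t\nu_p)$$
for its normal geodesics.

We consider two conditions on $f$ in $J^+(S)$. Each comes with a function $a\ge1$.

* **(I)** $f\le k$ for a constant $k$. Put $a=e^{2(k-f)/m}$.
* **(II)** $\nabla f$ is future causal or zero at each point. Put $a=1$.

**Theorem.** *Let $\kappa\in\{0,1\}$. Assume (I) or (II), and that $\mathrm{Ric}_f(v,v)\ge-m\kappa$ for all unit timelike vectors $v$ over $J^+(S)$.*

**(A)** *If $H_f<-m\kappa a$ on $S$, then every timelike geodesic is future incomplete.*

**(B)** *Suppose that $\kappa=0$ and (I) holds, or that $\kappa=1$ and (II) holds. If $H_f\le-m\kappa$ on $S$ and every $\gamma_p$ is future complete, then*
$$\Phi:\big([0,\infty)\times S,\,-dt^2+e^{-2\kappa t}h\big)\longrightarrow (J^+(S),g)$$
*is an isometry, and $f\circ\Phi$ is independent of $t$. In case (II), $f$ is constant on $J^+(S)$.*

Part (A) contains Theorems 1.1 and 1.2 of Galloway and Woolgar [GW]. For their Theorem 1.2(i), note that $a\le e^{2(k-\inf_Sf)/m}$ on $S$. Part (B) contains their Theorems 1.3 and 1.5. Their Corollary 1.4, which answers a question of Case [C], is deduced in Section 5.

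### Previous proofs

Part (A) is a weighted form of Hawking's focusing argument. The difficulty lies in (B), for which there are three established approaches.

1. **Mean curvature flow.** The proof in [GW] deforms a slice until (A) applies. It needs short-time existence for a quasilinear parabolic equation, the evolution equation of $H_f$, and the parabolic strong maximum principle. This splits a collar of $S$, and the splitting is then continued. Woolgar and Wylie [WW] use the same method for $N$-Bakry–Émery tensors and weaker conditions on $f$.

2. **Linear deformation.** For constant $f$, the rigidity goes back to Bartnik [B] when $\kappa=0$, and to Andersson and Galloway [AG, Prop. 3.4] when $\kappa=1$. The latter is the shortest earlier proof I know. It linearizes the mean curvature and uses elliptic theory to find a variation with a strict sign. It also splits a collar first and then continues the splitting.

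3. **Horospheres.** For constant $f$, one can compare $S$ with a horosphere, using a maximum principle for nonsmooth hypersurfaces. See Galloway and Vega [GV], Graf [Gr], and recently [P1, Thm. 7.23]. This approach also handles noncompact $S$.

Graf [Gr] also gives an elementary splitting proof, but it assumes that certain volumes are maximal. Bartnik's splitting conjecture was resolved in the 2026 preprint [P2]. That result needs no mean curvature hypothesis, but it assumes completeness in both time directions, whereas (B) is one-sided.

### What is new

The theorem is known. The contribution is the proof of (B), specifically the volume count in Section 4. It adds only the change of variables formula to the tools already needed for (A). All the analytic inputs listed above disappear. So does the continuation step, since the splitting is obtained globally at once. The product and warped product cases have the same proof.

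Lemma 1 below uses the integrating factor of [GW]. Lemma 2 is a Jacobian comparison of Bishop and Heintze–Karcher type; see [TG] for Lorentzian versions. The final passage from maximizing geodesics to a warped product is standard [Gr, §4].

Playing two volume comparisons against each other recalls Shiohama's proof of Cheng's maximal diameter theorem [Sh]. Comparing volumes from a distant point recalls the proof of linear volume growth in [CGT]. Volume monotonicity and rigidity for a Cauchy Busemann function are studied in [P3]. I know [P1–P3] only from excerpts, and I claim no priority for the general idea of deriving rigidity from volume.

## 2. Background

We use the following textbook facts, none of which involves a curvature hypothesis [ON, Chs. 10 and 14].

The surface $S$ is connected and acausal, and $J^+(S)=S\cup I^+(S)$. The Lorentzian distance $d$ is finite and continuous, and it obeys the reverse triangle inequality. Hence
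$$\rho(x)=\max_{p\in S}d(p,x)$$
is continuous, is positive exactly on $I^+(S)$, and satisfies
$$\rho(x')\ge\rho(x)+d(x,x')\qquad\text{for }x\in J^+(S),\ x'\in J^+(x).\tag{1}$$

We use two families of geodesics. Each has a manifold $V$ of initial velocities and a distance function $\delta$.

* *The family from $S$:* $V=\{\nu_p:p\in S\}$ and $\delta=\rho$.
* *The family from a point $q$:* $V$ is the set of past unit timelike vectors at $q$, and $\delta=d(\cdot,q)$.

In either case, put $F(s,v)=\exp(sv)$ for $s>0$ and $v\in V$, wherever this is defined. Call the pair $(s,v)$ *maximal* if $\delta(F(s,v))=s$.

**Fact 1.** Every point with $\delta>0$ is the image of a maximal pair.

**Fact 2.** If $(s,v)$ is maximal and $0<s'<s$, then $(s',v)$ is maximal, no other maximal pair has the same image, and $dF$ is invertible at $(s',v)$.

Fact 2 says that a maximizing curve has no corner and no interior focal point.

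Where $dF$ is invertible, the Gauss lemma gives $F^*g=-ds^2+h_s$. Let $u=\pm\partial_s$ be the *future* unit tangent, so the sign is $+$ for $S$ and $-$ for $q$. Let $K=\pm\frac12\partial_sh_s$ be the second fundamental form, let $\sigma$ be its trace-free part, and put
$$\theta=\operatorname{tr}K-f'.$$
A prime denotes differentiation along $u$. Since $f''=\mathrm{Hess}f(u,u)$, Raychaudhuri's equation $(\operatorname{tr}K)'=-\mathrm{Ric}(u,u)-|K|^2$ becomes
$$\theta'=-\mathrm{Ric}_f(u,u)-|\sigma|^2-\frac{(\theta+f')^2}{m}.\tag{2}$$
For the family from $S$, all of this extends to $s=0$, where $\theta=H_f$.

Finally, let $\mu=e^{-f}\mathrm{vol}_g$. Fix a smooth positive measure $dv$ on $V$, and write $F^*\mu=J\,ds\,dv$. The Jacobian $J\ge0$ is continuous, and wherever $dF$ is invertible,
$$\partial_s\log J=\pm\theta.\tag{3}$$

## 3. Two lemmas and the proof of (A)

**Lemma 1 (focusing).** *Let $\gamma:[0,T)\to J^+(S)$, with $0<T\le\infty$, be a piece of a geodesic of either family along which $dF$ is invertible. Parametrize it by proper time toward the future, and put $a_0=a(\gamma(0))$.*

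*(a) We have $\theta(0)\ge-ma_0(\kappa+1/T)$.*

*(b) If $\theta(0)\le-m\kappa a_0$, then $\theta\le-m\kappa$ along $\gamma$.*

*(c) If $\theta(0)\le-m\kappa a_0$ and $T=\infty$, then $f'=0$ and $K=-\kappa h_s$ along $\gamma$.*

*Proof.* Put
$$E(t)=a_0^{-1}e^{2(f(\gamma(t))-f(\gamma(0)))/m},\qquad y=-E\theta/m.$$
Both (I) and (II) give $0<E\le1$. By (2),
$$y'=\frac{y^2}{E}+\frac Em\Big(\mathrm{Ric}_f(u,u)+|\sigma|^2+\frac{f'^2}{m}\Big).$$
Since $\kappa^2=\kappa$, the function $z=y-\kappa$ satisfies
$$z'\ge z^2+2\kappa z+Q,\qquad Q=\kappa(1-E)+\frac Em\Big(|\sigma|^2+\frac{f'^2}{m}\Big)\ge0.$$
Thus $e^{-2\kappa t}z$ is nondecreasing. If $z(t_0)>0$, then from $t_0$ onward $1/z$ is positive and $(1/z)'\le-1$. Therefore, whatever the sign of $z(t_0)$,
$$z(t_0)\le\frac1{T-t_0}\qquad(0\le t_0<T).\tag{4}$$
Taking $t_0=0$ gives (a).

In (b) we have $z(0)\ge0$. So $z\ge0$ throughout, and $\theta=-my/E\le-m\kappa$.

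In (c), (4) then forces $z\equiv0$, and hence $Q\equiv0$. So $\sigma=0$, $f'=0$, and $\operatorname{tr}K=-m\kappa/E=-m\kappa$. ∎

**Proof of (A).** By compactness, $H_f\le-ma(\kappa+\varepsilon)$ on $S$ for some $\varepsilon>0$. By Fact 2 and Lemma 1(a), every maximal geodesic from $S$ has length at most $1/\varepsilon$. So $\rho\le1/\varepsilon$, by Fact 1. Every inextendible timelike geodesic meets $S$, and it has length at most $1/\varepsilon$ afterward. ∎

**Lemma 2 (sliding).** *Fix either family, numbers $\tau>0$ and $c\in\mathbb R$, and Borel sets $X\subset\{\delta>\tau\}$ and $Y\subset M$. Suppose that every maximal pair $(s,v)$ with $F(s,v)\in X$ satisfies*
$$F(s-\tau,v)\in Y,\qquad \partial_s\log J(\cdot,v)\le c\ \text{ on }(s-\tau,s).$$
*Then $\mu(X)\le e^{c\tau}\mu(Y)$.*

*Proof.* Let $W$ be the Borel set of these pairs. By Fact 1, $F$ maps $W$ onto $X$. By Fact 2, the map $(s,v)\mapsto F(s-\tau,v)$ is injective on $W$. The change of variables formula with multiplicity [EG, §3.3] states that
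$$\int_ZJ\,ds\,dv=\int_M\#\big(Z\cap F^{-1}(x)\big)\,d\mu(x)$$
for Borel sets $Z$. Applying it to $W$ and to its translate gives
$$\mu(X)\le\int_WJ(s,v)\,ds\,dv\le e^{c\tau}\int_WJ(s-\tau,v)\,ds\,dv\le e^{c\tau}\mu(Y).\qquad∎$$

## 4. Proof of (B)

In both cases of (B) we have $\kappa a=\kappa$. For $\tau>0$ put
$$A_\tau=\{p\in S:\rho(\gamma_p(\tau))=\tau\},\qquad A=\bigcap_{\tau>0}A_\tau.$$
The sets $A_\tau$ are compact, and they decrease with $\tau$. Completeness makes $\rho$ unbounded, so they are nonempty by Facts 1 and 2. Thus $A$ is nonempty and closed. We show that it is open.

Fix $p\in A$ and $\tau>0$, and put
$$U=I^+(S)\cap I^-(\gamma_p(1)),\qquad G=\Phi([0,1]\times A_\tau).$$
The set $U$ is open and $G$ is compact. We will prove that $U\subset G$.

For $R>0$, let $q=\gamma_p(R+\tau+1)$ and $r=d(\cdot,q)$. Define
$$X=\{\rho>0,\ r>R+\tau\},\qquad Y=\{\rho>\tau,\ r>R\}.$$
The reverse triangle inequality through $\gamma_p(1)$ gives $U\subset X$. Since $p\in A$, inequality (1) gives
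$$\rho+r\le\rho(q)=R+\tau+1\qquad\text{wherever }\rho>0\text{ and }r>0.$$
So $\rho<1$ on $X$. Also, by Fact 1, the set $\{\rho>0,\ r>R\}$ lies in the compact set $\Phi([0,\tau+1]\times S)$. Let $C$ be the maximum of $ma$ on that compact set. Note that $U$, $G$ and $C$ do not depend on $R$.

**Slide forward.** Move a point of $X$ for time $\tau$ along any maximal geodesic to $q$. Then $r$ drops by exactly $\tau$ and $\rho$ grows by at least $\tau$, so the point lands in $Y$. On the way it stays in $\{\rho>0,\ r>R\}$.

At each interior point of this motion, apply Lemma 1(a) to the rest of the geodesic, which has length greater than $R$. This gives $-\theta\le m\kappa+C/R$. By (3) and Lemma 2 for the family from $q$,
$$\mu(X)\le e^{(m\kappa+C/R)\tau}\mu(Y).\tag{5}$$

**Slide back.** Move a point of $Y$ backward for time $\tau$ along any maximal geodesic from $S$. Then $\rho$ drops by exactly $\tau$ and $r$ grows by at least $\tau$, so the point lands in $X$. It also lands in $G$: the geodesic is maximal and longer than $\tau$, so it starts in $A_\tau$, and $\rho<1$ at the landing point.

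Lemma 1(b) gives $\theta\le-m\kappa$ before the endpoint of this geodesic. By (3) and Lemma 2 for the family from $S$,
$$\mu(Y)\le e^{-m\kappa\tau}\mu(X\cap G).\tag{6}$$

**Count.** Together, (5) and (6) give $\mu(X)\le e^{C\tau/R}\mu(X\cap G)$. Since $\mu(G)<\infty$,
$$\mu(U\setminus G)\le\mu(X\setminus G)\le\big(e^{C\tau/R}-1\big)\mu(G)\longrightarrow0\qquad(R\to\infty).$$
The open set $U\setminus G$ therefore has measure zero, so it is empty. As $G$ is closed,
$$S\cap I^-(\gamma_p(1))\subset S\cap\overline U\subset S\cap G=A_\tau.$$
The left side is a neighborhood of $p$ in $S$ that does not depend on $\tau$. Hence $A$ is open. Since $S$ is connected, $A=S$.

**Split.** Every normal geodesic is now maximal for all time. By Facts 1 and 2, $\Phi:[0,\infty)\times S\to J^+(S)$ is bijective with invertible differential. So it is a diffeomorphism, and $\Phi^*g=-dt^2+h_t$.

Lemma 1(c) gives $\partial_tf=0$ and $\partial_th_t=-2\kappa h_t$. Thus $h_t=e^{-2\kappa t}h$. In case (II), $\nabla f$ is causal or zero, and it is orthogonal to the timelike vector $\partial_t$. Hence $\nabla f=0$ on $J^+(S)$. ∎

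## 5. The two-sided splitting

**Corollary.** *Suppose that $M$ is timelike geodesically complete, that $\mathrm{Ric}_f(v,v)\ge0$ for all timelike $v$, and that $f$ is bounded above. If the compact spacelike Cauchy surface $S$ has constant $H_f$, then $(M,g)$ is isometric to $(\mathbb R\times S,-dt^2+h)$, and $f$ is independent of $t$.*

*Proof.* Reversing time changes the sign of $H_f$ and preserves the other hypotheses. So (A), with $\kappa=0$ and in both time directions, gives $H_f=0$. By (B) in both directions, the smooth map $\Phi:\mathbb R\times S\to M$ carries the two halves of the product isometrically onto $J^+(S)$ and $J^-(S)$, and $\partial_tf=0$. These two sets cover $M$ and meet exactly in $S$. ∎

This contains [GW, Corollary 1.4]. Compactness of $S$ is not repeated in the statement there, but it is a hypothesis of both theorems from which that corollary is deduced.
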